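# Generalized hypergeometric weights, higher order Painlevé VI, and the convergent solutions of the Filipuk–Van Assche system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filipuk and Van Assche showed that the recurrence coefficients of the discrete ${}_2F_1$ weight satisfy a discrete Painlevé system and Painlevé VI. We extend both theorems to the ${}_NF_{N-1}$ weights for every $N$. We prove a strong Szegő theorem, to all orders, for a much larger class of weights. We then prove a converse: the orthogonal polynomial solutions are characterized by their leading growth. For $N=2$ this classifies the convergent solutions with $y_0=0$, proves the uniqueness conjecture of Filipuk and Van Assche, and decides when the limits $\alpha$ and $\beta$ occur.

## 1. Background and results

Throughout, $\mathbb N=\{0,1,\dots\}$, $0<c<1$, $\xi=c/(1-c)$ and $\partial=c\,d/dc$. For a measure $\nu$, let $\Delta_n$ be its $n\times n$ Hankel determinant. Its monic orthogonal polynomials satisfy
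$$xP_n=P_{n+1}+b_nP_n+a_n^2P_{n-1}.$$
Put $h_n=\Delta_{n+1}/\Delta_n$ and $p_n=b_0+\dots+b_{n-1}$. Under the deformation $e^{tx}\nu$ we have the standard Toda relations
$$\dot P_n=-a_n^2P_{n-1},\qquad \dot h_n=b_nh_n,\qquad \dot\Delta_n=p_n\Delta_n,\qquad \dot p_n=a_n^2. \tag{1}$$

### Known results

Filipuk and Van Assche [FV] treat the weight $(\alpha)_k(\beta)_kc^k/((\gamma)_kk!)$ with $\alpha,\beta,\gamma>0$. They express $a_n^2,b_n$ through sequences $x_n,y_n$ satisfying
$$c\,\chi_n(-x_n)\chi_{n+1}(-x_n)=\prod_\rho(x_n-\rho),\qquad (x_n+Y_n)(x_{n-1}+Y_n)=\frac{\prod_\rho\chi_n(-\rho)}{D_n^2}. \tag{2}$$
Here $\rho$ runs through $1,\alpha,\beta,\gamma$ and, with $s=\alpha+\beta-\gamma-1$,
$$\begin{aligned}
\chi_n(x)&=(x+\alpha)(x+\beta)+nx-y_n,\\
D_n&=(2n+s)y_n+n\big((n+\alpha+\beta)(n+s)+\gamma-\alpha\beta\big),\\
D_nY_n&=y_n^2+\big(n(n+s)+\gamma-\alpha\beta\big)y_n-\alpha\beta n(n+s).
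\end{aligned}$$
The initial values are $y_0=0$ and
$$x_0=x^*(\alpha,\beta,\gamma):=\partial\log{}_2F_1(\alpha,\beta;\gamma;c)-\frac{(\alpha+\beta)c-\gamma}{1-c}.$$
They also obtain the $\sigma$-form of Painlevé VI in the variable $c$.

They conjecture that $x_n\to\gamma$, and that no other $x_0$ gives this limit. They make the same conjectures for the limit $1$ and the initial value
$$\hat x=x^*(\alpha-\gamma+1,\beta-\gamma+1,2-\gamma)+\gamma-1.$$
Finally, they ask which initial values give the limits $\alpha$ and $\beta$.

The closest other results known to me are these.

- Dzhamay, Filipuk and Stokes [DFS] identified (2) with a standard discrete Painlevé equation.
- Dominici [D] derived large $n$ expansions from power series in $c$ and applied them to conjectures of Van Assche and collaborators. Hounkonnou [H] treats the generalized Charlier weight to all orders.
- For general hypergeometric weights, [MFG] gives a banded structure matrix and Toda equations. Laguerre–Freud equations for three particular families are in [FM].
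- The Fuji–Suzuki–Tsuda system $\mathrm{FST}_N$ is the rank $N$ analogue of Painlevé VI. It is known to have solutions built from ${}_NF_{N-1}$; see [GIL] and the work of Mano, Suzuki and Tsuda cited there.
- A uniqueness theorem for a special solution of discrete Painlevé II is in [VA].

### New results

Fix $N\ge2$ and positive $\alpha_1,\dots,\alpha_N,\gamma_1,\dots,\gamma_N$ with $\gamma_N=1$. Put
$$w_k=c^k\prod_{i=1}^N\frac{(\alpha_i)_k}{(\gamma_i)_k},\qquad A=\prod_i(x+\alpha_i),\qquad G=\prod_i(x+\gamma_i), \tag{3}$$
and $\bar\alpha=\sum\alpha_i$, $\bar\gamma=\sum\gamma_i$, $s=\bar\alpha-\bar\gamma$.

A **solution** consists of complex numbers $a_n^2,b_n$ and polynomials
$$X_n=x^{N-1}+x_nx^{N-2}+\cdots,\quad U_n=c(A+nx^{N-1})+O(x^{N-2}),\quad V_n=G-nx^{N-1}+O(x^{N-2})$$
for $n\ge0$. We require $U_0=cA$, $V_0=G$, $a_0^2=0$, $a_n^2\neq0$ for $n\ge1$, and, with $\Theta_n=(1-c)X_n$,
$$U_{n+1}=V_n-(x+1-b_n)\Theta_n,\qquad V_{n+1}=U_n+(x-b_n)\Theta_n, \tag{4}$$
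$$U_nV_n+a_n^2\Theta_n\Theta_{n-1}=cAG. \tag{5}$$
The coefficient of $x^{N-1}$ in either equation of (4) gives
$$b_n=x_n+n+\xi(2n+s+1)+1-\bar\gamma. \tag{6}$$
Using (6), (4) and (5) in turn, we see that a solution is determined by $X_0$.

**Theorem 1.** The recurrence coefficients of (3) belong to a solution. Every solution satisfies
$$U_nU_{n+1}\equiv cAG\pmod{X_n},\qquad (1-c)^2a_{n+1}^2X_nX_{n+1}\equiv cAG\pmod{U_{n+1}}. \tag{7}$$
When $X_n$ is coprime to $AG$, these congruences determine $U_{n+1},X_{n+1},a_{n+1}^2$ rationally from $U_n,X_n$. Thus they form a first order system in $2N-2$ unknowns.

For $N=2$, with $U_n=c\chi_n$, they are (2). Every orbit of (2) with $y_0=0$ and all $x_n\notin\{1,\alpha,\beta,\gamma\}$ comes from a solution.

At the four excluded values the recursion (2) is indeterminate, so "solution" covers every orbit with $y_0=0$ that (2) determines.

**Theorem 2.** For the weight (3) and $n\ge1$ there are explicit $N\times N$ matrices $K_0,K_1,K_c$, with constant sum, satisfying the Schlesinger equations
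$$\frac{dK_0}{dc}=\frac{[K_c,K_0]}{c},\qquad \frac{dK_1}{dc}=\frac{[K_c,K_1]}{c-1}.$$
The matrices $K_c,K_1$ have rank one and traces $n,-n-s$. The matrices $K_0$ and $K_0+K_1+K_c$ have characteristic polynomials $G$ and $A$. Moreover
$$a_n^2=-\frac{c\operatorname{tr}K_1K_c}{(1-c)^2},\qquad \frac{d}{dc}\log\big(c^{-n(n+1)/2}\Delta_n\big)=\frac{\operatorname{tr}K_0K_c}{c}+\frac{\operatorname{tr}K_1K_c}{c-1}.$$

This is the Schlesinger form of $\mathrm{FST}_N$ [GIL, §2], with tau function $c^{-n(n+1)/2}\Delta_n$. For $N=2$ it is Painlevé VI. No genericity is assumed.

The next theorem needs neither a Pearson equation nor analyticity.

**Theorem 3.** Let $w_k=\omega_kc^k$, where $\omega_k>0$ is any sequence with a complete asymptotic expansion
$$\omega_k/\omega_{k-1}\sim1+s/k+\kappa/k^2+\eta/k^3+\cdots.$$
Then, locally uniformly in $c\in(0,1)$,
$$\Delta_n=(1-c)^{-n^2-sn-\kappa}\,e^{F_n}\prod_{k<n}k!^2w_k,\qquad F_n\sim\sum_{j\ge1}\frac{\varphi_j(\xi)}{n^{j}}.$$
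The $\varphi_j$ are recursively computable polynomials, and $\varphi_1=\eta\xi$. The recurrence coefficients have complete expansions, beginning
$$a_n^2=\xi(1+\xi)\Big(n^2+sn+\kappa+\frac{(1+2\xi)\eta}{n}\Big)+O(n^{-2}),$$
$$b_n=n+\xi(2n+s+1)-\frac{\xi(1+\xi)\eta}{n^2}+O(n^{-3}).$$

Return to (3). Call the parameters **resonant** if some $\gamma_j-\alpha_i$ is a positive integer. For each $j$ such that no $\gamma_j-\gamma_i$ is a positive integer, define a measure on $1-\gamma_j+\mathbb N$ by
$$\nu_j(1-\gamma_j+k)=c^k\prod_i\frac{(\alpha_i+1-\gamma_j)_k}{(\gamma_i+1-\gamma_j)_k}.$$
In particular $\nu_N=w$.

**Theorem 4.** For nonresonant parameters, a solution satisfies
$$a_n^2/n^2\to c/(1-c)^2,\qquad b_n/n\to(1+c)/(1-c) \tag{8}$$
if and only if $a_n^2,b_n$ are the recurrence coefficients of one of the $\nu_j$. In that case $x_n=\bar\gamma-\gamma_j+O(n^{-2})$.

**Theorem 5.** Let $N=2$ and let $\alpha,\beta,\gamma>0$ be arbitrary. Every solution, with $y_0=0$ and $x_0\in\mathbb C$, falls under exactly one of the following cases.

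**(a)** $x_0=x^*$. With $B=(\gamma-1)(\gamma-\alpha)(\gamma-\beta)/(1-c)^2$,
$$x_n=\gamma+\frac{cB}{n^2}+O(n^{-3}),\qquad y_n+n\gamma=(\gamma-\alpha)(\gamma-\beta)-\frac Bn+O(n^{-2}).$$

**(b)** The parameters are nonresonant, $\gamma\notin\mathbb Z$, and $x_0=\hat x$. With $\hat B=(1-\gamma)(1-\alpha)(1-\beta)/(1-c)^2$,
$$x_n=1+\frac{c\hat B}{n^2}+O(n^{-3}),\qquad y_n+n=(1-\alpha)(1-\beta)-\frac{\hat B}n+O(n^{-2}).$$

**(c)** The parameters are resonant and $x_0\ne x^*$. Then $x_n\to\gamma-m\in\{\alpha,\beta\}$, where $m$ is the least positive integer among $\gamma-\alpha$ and $\gamma-\beta$.

**(d)** In all other cases, $\limsup|x_n|/n>0$.

Thus $x_n\to\gamma$ if and only if $x_0=x^*$. A limit $\alpha$ or $\beta$ different from $1$ and $\gamma$ occurs only at resonance, where it is the limit of every solution but one.

In view of [D], I claim no priority for the expansions in (a) and (b). The new content of Theorem 5 is (c) and (d), that is, the classification. Orbits with $y_0\neq0$ are not treated.

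## 2. Proof of Theorem 1

We use the classical Laguerre–Magnus method. The form (7) resembles the equations of Nagao and Yamada for the $q$-Garnier system [NY].

A **Pearson measure** is a complex measure $\nu$ on finitely many real half-lattices $z_0+\mathbb N$ such that
$$G(z)\nu(z+1)=cA(z)\nu(z)\qquad\text{for all real }z.$$
Its masses decay geometrically. The $\nu_j$ are examples. Put
$$Q_n(x)=\sum_z\frac{P_n(z)\nu(z)}{x-z},\qquad T_{j,k}=G(x)Q_j(x+1)P_k(x)-cA(x)P_j(x+1)Q_k(x).$$

**Proposition 6.** Let $\nu$ be a Pearson measure with $h_0\ne0$. A solution with $\Theta_0=T_{0,0}/h_0$ exists if and only if all $\Delta_n(\nu)\neq0$. Its $a_n^2,b_n$ are then the recurrence coefficients of $\nu$, and
$$\frac{U_n}{A}=c+\frac{cn}{x}+\frac{c\big(p_n+\binom n2\big)-(1-c)a_n^2}{x^2}+O(x^{-3}). \tag{9}$$

*Proof.* Set $P_{-1}=0$ and $Q_{-1}=h_{-1}=1$. As long as $h_0,\dots,h_n\ne0$, both $P$ and $Q$ satisfy
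$$f_{n+1}=(x-b_n)f_n-(h_n/h_{n-1})f_{n-1},$$
and $P_{n+1}Q_n-Q_{n+1}P_n=h_n$. For $j,k\ge0$,
$$T_{j,k}=\sum_z\frac{G(x)P_k(x)P_j(z+1)\nu(z+1)-cA(x)P_j(x+1)P_k(z)\nu(z)}{x-z}.$$
Each numerator vanishes at $x=z$, so $T_{j,k}$ is a polynomial. Define
$$\Theta_n=T_{n,n}/h_n,\qquad U_n=-T_{n,n-1}/h_{n-1},\qquad V_n=T_{n-1,n}/h_{n-1}. \tag{10}$$
Then $U_0=cA$ and $V_0=G$. As $x\to-\infty$ we have $Q_n=h_nx^{-n-1}+O(x^{-n-2})$ and
$$\frac{P_nQ_{n-1}}{h_{n-1}}=1+\frac{a_n^2}{x^2}+\cdots,\qquad \frac{P_n(x+1)}{P_n(x)}=1+\frac nx+\frac{p_n+\binom n2}{x^2}+\cdots.$$
These give (9), $V_n/G=1-n/x+O(x^{-2})$, and $T_{n,n}=(1-c)h_nx^{N-1}+\cdots$.

The recurrences for $T_{j,k}$ in $j$ and in $k$ give the two equations (4). The matrix $(T_{j,k})_{j,k\in\{n,n+1\}}$ is a product of two Casorati matrices and has determinant $cAGh_n^2$. Hence
$$U_{n+1}V_{n+1}+\Theta_nT_{n+1,n+1}/h_n=cAG.$$
If $h_{n+1}\ne0$, this is (5) at $n+1$. If $h_{n+1}=0$, then $\deg T_{n+1,n+1}<N-1$, and (5) cannot hold with $a_{n+1}^2\ne0$. Since $X_0$ determines a solution step by step, the proposition follows. ∎

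Taking $\nu=w$ proves the first assertion of Theorem 1. The congruences (7) follow from (4) and (5).

If $X_n$ is coprime to $AG$, it is coprime to $U_n$ and $U_{n+1}$. The first congruence then fixes the $N-1$ unknown coefficients of $U_{n+1}$. The second fixes the polynomial $a_{n+1}^2X_{n+1}$, whose degree is $N-1$.

Let $N=2$. The first congruence, evaluated at $-x_n$, is the first equation of (2). Modulo $\chi_n$,
$$AG\equiv(y_n-nx)\big(y_n+\gamma-\alpha\beta-(n+s)x\big)\equiv-D_n(x-Y_n).$$
Taking resultants gives $\prod_\rho\chi_n(-\rho)=D_n^2\chi_n(Y_n)$. So the second equation of (2), which presupposes $D_n\neq0$, says that
$$X_nX_{n-1}-\chi_n=\lambda(x-Y_n)$$
for some $\lambda$. This follows from the second congruence, and is equivalent to it, with $a_n^2\neq0$, when $\lambda\ne0$.

Now take an orbit of (2) as in the theorem. Since $\chi_n(-x_n)\ne0$, we have $\lambda\neq0$, so (7) holds. Define $V_n$ by (5); it has the required two leading coefficients. Modulo $X_n$,
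$$U_nV_n\equiv U_nU_{n+1}\equiv U_{n+1}V_{n+1}\equiv cAG,$$
and $cAG$ is invertible. Hence $V_n\equiv U_{n+1}$ and $V_{n+1}\equiv U_n$. Comparing two leading coefficients gives (4), with $b_n$ as in (6). ∎

We shall also need the Lax form. Subtract consecutive instances of (5), use (4), and divide by $\Theta_n$:
$$(x-b_n)U_{n+1}+a_{n+1}^2\Theta_{n+1}=(x+1-b_n)U_n+a_n^2\Theta_{n-1}. \tag{11}$$
Equations (4) and (11) say that $M_{n+1}(x)L_n(x)=L_n(x+1)M_n(x)$, where
$$M_n=\begin{pmatrix}U_n&\Theta_n\\-a_n^2\Theta_{n-1}&V_n\end{pmatrix},\qquad L_n=\begin{pmatrix}x-b_n&-1\\a_{n+1}^2&0\end{pmatrix}.$$
Adding the equations (4) and summing gives
$$U_n+V_n=cA+G-\sum_{k<n}\Theta_k. \tag{12}$$

## 3. Proof of Theorem 2

The construction is a version of the Mellin (Harnad type) duality between difference and Fuchsian systems.

Equip $\mathcal R=\mathbb C[x]/(A)$ with the bilinear form
$$\langle f,g\rangle=\sum_{A(z)=0}\operatorname{Res}_z\frac{fg}{A},$$
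and let $\mathsf x$ be multiplication by $x$. Since $G(-1)=0$, the functions
$$f_1=\frac{G(x)Q_n(x+1)}{h_n},\quad f_2=\frac{G(x)Q_{n-1}(x+1)}{h_{n-1}},\quad g_1=-a_n^2P_{n-1},\quad g_2=P_n$$
are holomorphic near the zeros of $A$, as are the $Q_k(x)$. So they define elements of $\mathcal R$, and (10) gives $f_ig_j=(M_n)_{ij}$ in $\mathcal R$. Therefore $\langle f_i,\mathsf x^kg_j\rangle$ is the coefficient of $x^{-k-1}$ in $(M_n)_{ij}/A$ at infinity. In particular,
$$\big(\langle f_i,g_j\rangle\big)=\begin{pmatrix}cn&1-c\\-(1-c)a_n^2&-n-s\end{pmatrix}. \tag{13}$$

From (1) we get $\partial Q_n=xQ_n-(h_n/h_{n-1})Q_{n-1}$. With the three term recurrence this yields
$$\begin{aligned}\partial f_1&=(x+1-b_n)f_1-f_2,& \partial f_2&=a_n^2f_1,\\ \partial g_1&=-(x-b_n)g_1-a_n^2g_2,& \partial g_2&=g_1.\end{aligned}$$
Let $E_{ij}=f_i\langle g_j,\cdot\rangle$ and $W=a_n^2E_{12}+E_{21}$. Then
$$[E_{11},E_{22}]=(c-1)W,\qquad \partial E_{22}=W,\qquad \partial E_{11}=E_{11}+[\mathsf x,E_{11}]-W.$$
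These identities give the Schlesinger equations for
$$K_c=E_{11}/c,\qquad K_1=E_{22},\qquad K_0=\mathsf x-K_1-K_c.$$

By (13), the traces are as stated and $\operatorname{tr}K_1K_c=-(1-c)^2a_n^2/c\ne0$. So both ranks equal one.

We have $\det(z-\mathsf x)=A(z)$, and partial fractions give
$$M_n(z)/A(z)=\operatorname{diag}(c,1)+\big(\langle f_i,(z-\mathsf x)^{-1}g_j\rangle\big).$$
The determinant formula for a rank two perturbation and (5) now give
$$\det(z-K_0)=A(z)\,\frac{\det M_n(z)}{cA(z)^2}=G(z).$$

Finally, (9) gives $\operatorname{tr}\mathsf xK_c=p_n+\binom n2-(1-c)a_n^2/c$. Since $\operatorname{tr}K_c^2=n^2$,
$$\operatorname{tr}K_0K_c=p_n-\tbinom{n+1}2-(1-c)a_n^2.$$
The right side of the tau function formula is therefore $\big(p_n-\binom{n+1}2\big)/c$. By (1) this equals the left side. ∎

## 4. Proof of Theorem 3

We adapt Bernstein–Szegő approximation, with the Meixner weight as reference. Put
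$$Z_n(w)=\Delta_n(w)\Big/\prod_{k<n}k!^2w_k.$$
This is unchanged when $w$ is multiplied by a constant. Summing logarithms by the Euler–Maclaurin formula gives a complete expansion $\omega_k\sim \mathrm{const}\cdot k^s(1+\cdots)$. All estimates below are uniform for $c$ in a compact subset of $(0,1)$.

### Step 1: comparison

**Lemma 7.** Suppose $w,\tilde w$ satisfy the hypothesis of Theorem 3 and $w_k/\tilde w_k=1+\epsilon_k$, with $\epsilon_k=O(k^{-d})$ and $d\ge2$. Then $Z_n(w)/Z_n(\tilde w)=1+O(n^{1-d})$.

*Proof.* Choose $q<1$ larger than all values of $c$ considered. Then $C^{-k-1}\le w_k\le Cq^k$, where $C$ denotes a constant that may change.

The orthonormal polynomials $e_m$ of the weight $q^k$ are complete, and have the Meixner generating function
$$\sum_me_m(k)t^m=\sqrt{1-q}\,(1-t/\sqrt q)^k(1-\sqrt q\,t)^{-k-1}.$$
Cauchy's estimate on $|t|=q^{-1/4}$ gives $|e_m(k)|\le C^{k+1}q^{m/4}$. So the indicator of $\{k\}$ lies within $C^{k+1}q^{n/4}$ of a polynomial of degree less than $n$. This holds in the norm of the geometric weight, hence in $\ell^2(w)$. Pairing with $P_n/\sqrt{h_n}$ gives
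$$\pi_n(k):=w_kP_n(k)^2/h_n\le C^{k+1}q^{n/2}.$$
Thus, for some $\delta>0$, the probability measure $\pi_n$ has exponentially small mass on $[0,\delta n]$.

Monic orthogonal polynomials minimize the norm, so
$$\frac{h_n(\tilde w)}{h_n(w)}\le\sum_k\frac{\pi_n(k)}{1+\epsilon_k}=1+O(n^{-d}).$$
The same bound holds with $w$ and $\tilde w$ exchanged. Hence $r_n=Z_n(w)/Z_n(\tilde w)$ satisfies $r_{n+1}/r_n=1+O(n^{-d})$.

Let $\Pi_n$ be the orthogonal projection of $\ell^2(\tilde w)$ onto polynomials of degree less than $n$. Then
$$r_n=\det(I+\Pi_n\epsilon\Pi_n)\Big/\prod_{k<n}(1+\epsilon_k).$$
Multiplication by $\epsilon$ is trace class, and $\Pi_n\to I$ strongly because $\tilde w$ decays exponentially. So $\Pi_n\epsilon\Pi_n\to\epsilon$ in trace norm, and $r_n\to1$. Summing $\log(r_{m+1}/r_m)$ over $m\ge n$ finishes the proof. ∎

### Step 2: an exactly solvable approximation

Take an integer $d\ge2$ with $\mu=s+d+1>0$, and let $v_k=(\mu)_kc^k/k!$. There is a real monic polynomial $R$ of degree $d$, independent of $c$, with
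$$v_k/w_k=\mathrm{const}\cdot\big(R(k)+O(1)\big).$$
By increasing its constant term, we may assume that $R=\prod(x+u_i)$ has simple zeros and is positive on $[0,\infty)$.

Lemma 7 applies to $w$ and a constant multiple of $\tilde w=v/R$. These weights have the same $s$ and $\kappa$. Expanding $\tilde w_k/\tilde w_{k-1}$ shows that
$$\kappa=\bar u+\tbinom{d+1}2-d\mu,\qquad \bar u=\textstyle\sum u_i. \tag{14}$$

In this step $P_m,h_m$ refer to the Meixner weight $v$. We have $h_m=m!^2v_m(1-c)^{-\mu-2m}$, so $Z_n(v)=(1-c)^{-n(n+\mu-1)}$. Also
$$\sum_kP_m(k)v_kt^k=\frac{h_m}{m!}(t-1)^m\Big(\frac{1-c}{1-ct}\Big)^{\mu+m}.$$
Indeed, the left side is $(1-ct)^{-\mu-m}$ times a polynomial of degree at most $m$. It vanishes to order $m$ at $t=1$, with $m$-th derivative $h_m$.

Integrate against $t^{u-1}$ over $[0,1]$. Euler's integral, Pfaff's transformation and analytic continuation to $u\notin-\mathbb N$ give
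$$I_m(u):=\sum_k\frac{P_m(k)v_k}{k+u}=(-1)^m\frac{h_m}{m!}(1-c)^{\mu+m-u}\,\Gamma(u)\,\phi_u(m),$$
$$\phi_u(m)=\frac{m!}{\Gamma(m+1+u)}\,{}_2F_1(u,u+1-\mu;m+1+u;-\xi).$$

When $\operatorname{Re}u+j>0$, Euler's integral shows that the $j$-th $\xi$-derivative of this ${}_2F_1$ is $O(m^{-j})$, uniformly for bounded $\xi\ge0$. Taylor's formula then gives a complete expansion $\phi_u(m)\sim m^{-u}(1+\cdots)$ in powers of $1/m$, with coefficients polynomial in $\xi$.

Next we use Uvarov's formula
$$\Delta_n(\tilde w)=\pm\Delta_{n-d}(v)\,\frac{\det[I_{n-d+j-1}(u_i)]_{i,j=1}^d}{\operatorname{Van}(u)}\qquad(n\ge d),$$
where $\operatorname{Van}$ is the Vandermonde determinant. To verify it, compute the Gram determinant with rows $RP_0,\dots,RP_{n-d-1}$ and $R/(x+u_i)$, and columns $P_0,\dots,P_{n-1}$. The matrix is block triangular, and the change of row basis has determinant $\pm\operatorname{Van}(u)$.

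Substituting, and using (14), we obtain
$$(1-c)^{n^2+sn+\kappa}Z_n(\tilde w)=\pm\frac{\prod_i\Gamma(n+u_i)}{\prod_{m=n-d}^{n-1}m!}\cdot\frac{\det[\phi_{u_i}(n-d+j-1)]}{\operatorname{Van}(u)}. \tag{15}$$

Replace column $j$ by the $(j-1)$-st forward difference. Its entries have complete expansions with leading terms $(-1)^{j-1}(u_i)_{j-1}n^{-u_i-j+1}$. So the second quotient in (15) is $\pm n^{-\bar u-\binom d2}(1+\cdots)$. The first is $n^{\bar u+\binom d2}(1+\cdots)$.

Since (15) is positive, it has a complete expansion $1+O(1/n)$ with coefficients polynomial in $\xi$. At $\xi=0$, absorbing the gamma factors into the determinant leaves monic polynomials in $u_i$ of degrees $d-1,\dots,0$. The determinant is then $\pm\operatorname{Van}(u)$, so all correction terms vanish at $\xi=0$.

As $d$ is arbitrarily large, Lemma 7 gives the expansion of $F_n$, with polynomial coefficients satisfying $\varphi_j(0)=0$.

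### Step 3: recurrence coefficients

By (1),
$$p_n=\tbinom n2+\xi(n^2+sn+\kappa)+\partial F_n,\qquad a_n^2=\xi(1+\xi)(n^2+sn+\kappa)+\partial^2F_n. \tag{16}$$
On the other hand, $a_n^2=\Delta_{n+1}\Delta_{n-1}/\Delta_n^2$ gives
$$a_n^2=\xi(1+\xi)\,n^2\frac{\omega_n}{\omega_{n-1}}\,e^{F_{n+1}-2F_n+F_{n-1}}. \tag{17}$$
So $\partial^2F_n$ has a locally uniform complete expansion. So does $\partial F_n$, by Taylor's formula in $\log c$ with integral remainder and a fixed step. Integrating these expansions shows that they are the termwise derivatives of the expansion of $F_n$.

Comparing the coefficients of $n^{-j}$ in (16) and (17) expresses
$$\big(\xi(1+\xi)\varphi_j'\big)'-j(j+1)\varphi_j$$
through $\varphi_1,\dots,\varphi_{j-1}$ and the expansion of $\omega_n/\omega_{n-1}$. The polynomial kernel of this operator is spanned by the Legendre polynomial of degree $j$ in $1+2\xi$, which equals $1$ at $\xi=0$. So $\varphi_j(0)=0$ determines $\varphi_j$.

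For $j=1$ the displayed expression equals $\eta$, whence $\varphi_1=\eta\xi$. Now (16) and $b_n=p_{n+1}-p_n$ finish the proof. ∎

### Adding finitely many masses

**Lemma 8.** Let $w$ be as in Theorem 3, translated to $z_0+\mathbb N$. Let $\nu=w+\sum_{j=1}^m\lambda_j\delta_{z_j}$, with distinct real $z_j\notin z_0+\mathbb N$ and nonzero complex $\lambda_j$. Put $R=\prod_{j=1}^m(x-z_j)$. Then $\Delta_n(\nu)\neq0$ for large $n$, and up to exponentially small errors
$$a_n^2(\nu)=a_{n-m}^2(R^2w),\qquad p_n(\nu)=p_{n-m}(R^2w)+z_1+\dots+z_m.$$
In particular (8) holds, and
$$b_n(\nu)=n+\xi(2n+s+1)+z_0-m+O(n^{-2}). \tag{18}$$

*Proof.* With $R_I=\prod_{j\in I}(x-z_j)$, Heine's formula gives
$$\Delta_n(\nu)=\sum_{I\subset\{1,\dots,m\}}\operatorname{Van}(z_I)^2\,\Delta_{n-|I|}(R_I^2w)\prod_{j\in I}\lambda_j.$$
Let $i=|I|$. Theorem 3 applies to $R_I^2w$, with $s$ replaced by $s+2i$. We have
$$(n-i)^2+(s+2i)(n-i)=n^2+sn+O(1),$$
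$$\prod_{k<n-i}R_I(z_0+k)^2=n!^{2i}n^{O(1)},\qquad \prod_{k=n-i}^{n-1}k!^2w_k=n!^{2i}c^{in}n^{O(1)}.$$
Hence $\Delta_{n-i}(R_I^2w)=\Delta_n(w)\,c^{-in}n^{O(1)}$, and the term with $i=m$ dominates exponentially.

Under the deformation $e^{tx}\nu$, each term has logarithmic derivative $\sum_{j\in I}z_j+p_{n-i}(R_I^2w)=O(n^2)$. The claims follow from (1) and Theorem 3. ∎

## 5. Proof of Theorem 4

For nonresonant parameters, the masses of $\nu_j$ are nonzero and eventually of one sign. Apply Lemma 8 to $\pm\nu_j$, treating its first $m$ masses as the added ones, with $m$ large. Then $z_0-m=1-\gamma_j$. This proves (8) and, by (6), the formula for $x_n$.

Conversely, take a solution satisfying (8). We show that its Jacobi operator has too few eigenvalues to fill more than one half-lattice.

### Step 1: the Jacobi operator

Choose square roots with $a_n/n\to\sqrt c/(1-c)$. Let $J$ be the complex symmetric Jacobi matrix with entries $a_n,b_n$, on the domain $\mathcal D=\{g:(ng_n)\in\ell^2\}$.

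Let $J_0$ be the Jacobi matrix of the weight $c^k$. Its entries are $n\sqrt c/(1-c)$ and $((1+c)n+c)/(1-c)$. Its off-diagonal part has relative bound at most $2\sqrt c/(1+c)<1$ with respect to its diagonal. By the Kato–Rellich theorem, $J_0$ is self-adjoint on $\mathcal D$. Its spectrum is $\mathbb N$ and is simple.

The entries of $J-J_0$ are $o(n)$, so $(J-J_0)(J_0+1)^{-1}$ is compact. As $x\to\infty$ in $\operatorname{Re}x\le-1$, the contractions $(J_0+1)(J_0-x)^{-1}$ and their adjoints tend strongly to zero. Hence, for some $r\ge1$,
$$\|(J-J_0)(J_0-x)^{-1}\|\le1/3\qquad(\operatorname{Re}x\le-r).$$
In this half-plane, $(J-x)^{-1}$ is therefore $(J_0-x)^{-1}$ times an operator of norm at most $3/2$. So $J$ has compact resolvent, and the $j$-th singular value of $(J+r)^{-1}$ is at most $3/(2j)$.

Weyl's inequality bounds the modulus of a product of $m$ eigenvalues of a compact operator by the product of its $m$ largest singular values. Thus any eigenvalues $\zeta_1,\dots,\zeta_m$ of $J$, counted with algebraic multiplicity, satisfy
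$$\prod_{j\le m}|\zeta_j+r|\ge(2/3)^m\,m!. \tag{19}$$

Let $\mathbf e=(1,0,0,\dots)$, let $g=(x-J)^{-1}\mathbf e$, and put $S(x)=g_0$. The function $S$ is meromorphic on $\mathbb C$. On $\operatorname{Re}x\le-r$ it is holomorphic and equals $1/x+O(x^{-2})$. A pole of order $k$ is an eigenvalue of algebraic multiplicity at least $k$.

### Step 2: a difference equation

We claim that
$$G(x)S(x+1)=cA(x)S(x)+\Theta_0(x). \tag{20}$$

First, all coefficients of $U_n,V_n,\Theta_n$ grow at most polynomially in $n$. This is clear for the coefficients of $x^N$. Suppose it holds for those of $x^j$. Then it holds for the coefficient of $x^{j-1}$ in $\Theta_n$ by (4), in $U_{n+1}-U_n$ and hence in $U_n$ by (11), and in $V_n$ by (12).

Fix $x$ with $\operatorname{Re}x\le-r-1$. The recurrence satisfied by $g_n$ has limiting characteristic roots $-\sqrt c$ and $-1/\sqrt c$. By Poincaré's theorem, $g_{n+1}/g_n$ tends to one of them. Since $g\in\ell^2$, it decays exponentially.

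The vectors
$$\Psi_0=(g_0,1)^T,\qquad \Psi_n=a_1\cdots a_n\,(g_n,a_ng_{n-1})^T$$
satisfy $\Psi_{n+1}=L_n(x)\Psi_n$. By the Lax equation, $M_n(x)\Psi_n$ satisfies the same recurrence at $x+1$. Its second component at $n=0$ is $G(x)$. This says that
$$\tilde g_0=cAg_0+\Theta_0,\qquad \tilde g_n=U_ng_n+a_n\Theta_ng_{n-1}$$
solves $(x+1-J)\tilde g=G(x)\mathbf e$. The sequence $\tilde g$ decays exponentially, so it lies in $\mathcal D$. Hence $\tilde g_0=G(x)S(x+1)$, and (20) follows by analytic continuation.

### Step 3: the poles

By (20), a pole of $S$ at $z+1$ requires a pole at $z$ or $G(z)=0$. There are no poles far to the left, so all poles lie in $\bigcup_j(1-\gamma_j+\mathbb N)$. By nonresonance, $A$ has no zero in this set. Thus a pole of order $k$ at $z$ produces a pole of order $k+\operatorname{ord}_zG$ at $z+1$.

Suppose $S$ has a multiple pole, or poles in two classes modulo $\mathbb Z$. Then $J$ has a sequence of eigenvalues, counted with multiplicity, with $|\zeta_j+r|\le(j+C)/2$. This contradicts (19) for large $m$.

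So the poles, if any, are simple and fill one half-lattice $1-\gamma_j+\mathbb N$ containing no zero of $G$. Taking residues in (20) shows that they form a Pearson measure $\nu$. It is a multiple of some $\nu_j$, possibly zero.

### Step 4: identification

The function $H=S-\sum_z\nu(z)/(x-z)$ is entire and is $O(1/x)$ on $\operatorname{Re}x\le-r$. By (20) and Section 2, $G(x)H(x+1)-cA(x)H(x)$ is a polynomial of degree less than $N$. So, for fixed $c'\in(c,1)$,
$$|H(x+1)|\le c'|H(x)|+1$$
outside some disc. Induction over vertical strips of width one shows that $H$ is bounded. By Liouville's theorem, $H=0$.

Hence $\nu$ has total mass $1$, and (20) says that $\Theta_0=T_{0,0}$. By Proposition 6, $a_n^2,b_n$ are the recurrence coefficients of $\nu_j$. ∎

## 6. Proof of Theorem 5

By (6) at $n=0$, the measures $w=\nu_2$ and $\nu_1$ correspond to $x_0=x^*$ and $x_0=\hat x$.

**Cases (a) and (b).** For a solution coming from a Pearson measure, (9) gives
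$$y_n=a_n^2/\xi-p_n-\tbinom n2-n(\alpha+\beta). \tag{21}$$
For the weight $w$,
$$\frac{w_k}{c\,w_{k-1}}=1+\frac sk+\frac{(\gamma-\alpha)(\gamma-\beta)}{k(k+\gamma-1)}.$$
So $\kappa=(\gamma-\alpha)(\gamma-\beta)$ and $\eta=(1-\gamma)\kappa$. Theorem 3 with (6), (16) and (21) gives (a).

For (b), Lemma 8 lets us replace $\nu_1$ by $|\nu_1|$ with exponentially small errors. The same computation applies with parameters $(\alpha-\gamma+1,\beta-\gamma+1,2-\gamma)$. The translation of the lattice adds $n(1-\gamma)$ to $p_n$. This gives (b).

**Case (c).** Resonance means that $\gamma-\alpha$ or $\gamma-\beta$ is a positive integer. Let $m$ be the least such integer. The Pearson equation then defines a measure $w'$ with nonzero masses exactly at the negative points $1-\gamma,\dots,m-\gamma$. Indeed, $A$ vanishes at the last point. At the earlier points, all of which lie in $(-\gamma,-1)$, neither $A$ nor $G$ vanishes.

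The linear map $\nu\mapsto T_{0,0}$ is injective on Pearson measures. For if $G(x)Q_0(x+1)=cA(x)Q_0(x)$ and $Q_0(x)\neq0$ at a nonreal $x$, then $Q_0(x-k)$ grows exponentially in $k$, whereas it must tend to zero.

So this map sends the span of $w$ and $w'$ onto the polynomials of degree at most one. By Proposition 6, every solution comes from a measure $\lambda w+\lambda'w'$. We have $\lambda\ne0$, since a finitely supported measure has vanishing Hankel determinants. If $x_0\ne x^*$, then also $\lambda'\neq0$. Now (18) and (6) give $x_n=\gamma-m+O(n^{-2})$. Such solutions exist, for example whenever $\lambda,\lambda'>0$.

**Case (d).** Suppose the parameters are nonresonant and $x_n=o(n)$. By (12) and (5), the numbers $U_n(-x_n)$ and $V_n(-x_n)$ have sum $o(n^2)$ and product $o(n^4)$. So both are $o(n^2)$, and hence so are $U_n(0)$ and $V_n(0)$. The coefficient of $x^2$ in (5) gives
$$U_n(0)+cV_n(0)+c(\bar\alpha+n)(\bar\gamma-n)+(1-c)^2a_n^2=O(1).$$
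Together with (6), this proves (8).

By Theorem 4, the solution comes from $w$ or $\nu_1$. If $\gamma=1$ these coincide, and if $\gamma\in\{2,3,\dots\}$ then $\nu_1$ is excluded by its definition. So we are in case (a) or (b). Every remaining solution has $\limsup|x_n|/n>0$. ∎
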